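# The value 1 problem is decidable when probabilities may drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value 1 problem is undecidable for probabilistic automata. It stays undecidable when the transition probabilities are unknown constants. We show that it becomes decidable, with no restriction on the structure of the system, when the unknown probabilities may vary during the run while staying bounded away from zero. For automata, this robust problem is solved exactly by the Markov monoid algorithm of Fijalkow, Gimbert and Oualhadj. For partially observable Markov decision processes (POMDPs) it is EXPTIME-complete, both for reachability and for parity objectives.

## 1. Introduction

The value 1 problem asks whether a controller can reach a target with probability arbitrarily close to 1. It is undecidable even for a blind controller, that is, for probabilistic automata [8].

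Fijalkow, Gimbert and Oualhadj [7] introduced the Markov monoid and proved that it decides the problem for *leaktight* automata. Their motivation was control under partial observation. They asked what the Markov monoid says about an arbitrary automaton, and they proposed extending their results to POMDPs and to infinite words.

### Previous results

- **Restricted classes.** Leaktight automata subsume the earlier decidable classes of automata [6, 7]. For POMDPs, the problem is decidable in the ♯-acyclic class [9]. In the revealing class it is EXPTIME-complete, also for parity objectives [1]. The reachability value of posterior-deterministic POMDPs can be approximated [4].
- **Unknown probabilities.** Suppose only the possible transitions are specified. Then "every choice of probabilities gives value 1" and "no choice gives value 1" are recursively inseparable [5]. Robust POMDPs whose uncertainty sets are part of the input, as in [10], contain ordinary POMDPs and so inherit undecidability.
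- **The Markov monoid.** Fijalkow [3] showed that it contains a value 1 witness exactly when value 1 is approached by a *polynomial sequence* of words, such as $(a^Nb)^N$. This characterization restricts the controller.

### The problem

A *numberless POMDP* is a tuple $(Q,A,\Omega,\Delta)$, with finite sets of states, actions and observations. The nonempty set $\Delta(s,a)\subseteq\Omega\times Q$ lists the possible results of action $a$ in state $s$. Put
$$n=|Q|,\qquad b=\max_{s,a}|\Delta(s,a)|.$$
An *automaton* is the case $|\Omega|=1$.

A *strategy* is a tree in which each internal node $\nu$ has an action $a_\nu$ and a child $\nu o$ for each $o\in\Omega$. Strategies are thus deterministic and have unrestricted memory. For automata they are words.

For $0<p\le 1/b$, a *$p$-environment* chooses, after each history, a distribution on the current set $\Delta(s,a)$ that gives every element probability at least $p$. Histories include the hidden states. This is the model of imperfect randomness of Santha and Vazirani [12].

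A *task* consists of a nonempty initial set $I\subseteq Q$ and a nonempty family $\mathcal F$ of subsets of $Q$. The controller uses a finite strategy and announces a member of $\mathcal F$ at each leaf. It succeeds if the final state lies in the announced set. The usual setting is $I=\{q_0\}$ and $\mathcal F=\{F\}$. Define
$$\mathrm{val}_p=\sup_{\text{strategies}}\ \min_{s\in I}\ \inf_{p\text{-environments}}\Pr\nolimits_s(\text{success}).$$
The task has **robust value 1** if $\mathrm{val}_p=1$ for every $p$.

### New results

**Theorem 1.** *For every POMDP and every task, the following are equivalent.*

- **(a)** *The task has robust value 1.*
- **(b)** *$\mathrm{val}_p>\varepsilon$ for some $\varepsilon\in(0,1)$ and some $p\le \frac1{4b}\left(\frac{\varepsilon}{10n}\right)^{(6n)^n}$.*
- **(c)** *The task has a witness, as defined in Section 2.*
- **(d)** *There is one sequence of strategies $\sigma_N$, of height $O(N^{n^2+n})$, with the following property. For every $p$ there is $\gamma>0$ such that, for all large $N$, $\sigma_N$ fails with probability at most $e^{-\gamma N}$ from every state of $I$ in every $p$-environment.*

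*Deciding these conditions is EXPTIME-complete.*

In particular there is a zero–one law: either $\mathrm{val}_p=1$ for all $p$, or $\mathrm{val}_p\to0$ as $p\to0$.

**Theorem 2.** *An automaton, leaktight or not, has robust value 1 if and only if its Markov monoid contains a value 1 witness. This problem is PSPACE-complete.*

For a parity objective, states carry priorities, and a run wins if the largest priority seen infinitely often is even. Define $\mathrm{val}_p$ and robust value 1 as above, using infinite strategies.

**Theorem 3.** *Robust value 1 for POMDPs with parity objectives is EXPTIME-complete. Hence it is decidable for all ω-regular objectives.*

Robust value 1 implies value 1 for every fixed choice of probabilities. The converse fails, as it must by [5]. The quantification over all $p$ is essential. For $b=2$, $\mathrm{val}_{1/2}$ is the ordinary value with fair coins, and whether it equals 1 is undecidable [8].

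The main difficulty is (b)⇒(c). The proof in [7] uses Simon's factorization forests and needs the absence of leaks. We instead study the controller's worst-case failure probability along a run. When $p$ is small, this quantity can rise on one branch only if it drops much more on another. Our rigidity theorem (Section 3) shows that finitely many algebraic operations exhaust all such drops, after which the quantity cannot rise at all.

## 2. Derivable graphs

We extend the Markov monoid by giving the controller a finite memory.

For finite nonempty sets $M,M'$, a *graph* $E:M\Rightarrow M'$ is a relation from $M\times Q$ to $M'\times Q$ in which every vertex of $M\times Q$ has a successor. Graphs are composed from left to right.

A graph is *basic* if each $m\in M$ does one of two things:

- It *idles*: for some $m'$, its edges are $(m,s)\to(m',s)$.
- It *acts*: for some $a\in A$ and $u:\Omega\to M'$, its edges are $(m,s)\to(u(o),t)$ for $(o,t)\in\Delta(s,a)$.

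Let $E:M\Rightarrow M$ be idempotent, meaning $EE=E$. A vertex is *recurrent* if each of its successors has an edge back to it. Every vertex has a recurrent successor. Recurrent vertices have self-loops and have only recurrent successors. As in [7], $E^\sharp$ consists of the edges of $E$ that end at recurrent vertices.

A graph is *derivable* if it is obtained from basic graphs by composition and by applying $\sharp$ to idempotents. It has *depth at most $d$* if some derivation nests $\sharp$ at most $d$ times.

Derivable graphs allow case distinctions. If $E_m:\{m\}\Rightarrow M'$ has depth at most $d$ for each $m\in M$, so does their union $M\Rightarrow M'$. Indeed, extra memory values that always idle can be added throughout any derivation. We may therefore run the $E_m$ one after another into disjoint copies of $M'$, and then merge the copies.

A **witness** is a derivable graph $\{*\}\Rightarrow M$, together with sets $F_m\in\mathcal F$, such that every successor $(m,t)$ of $\{*\}\times I$ has $t\in F_m$.

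## 3. The rigidity theorem

Fix an arbitrary finite set $\mathcal N$ of *nodes* and arbitrary functions $f_\nu:Q\to\mathbb R$ for $\nu\in\mathcal N$. No probabilities occur in this section.

A *configuration* is a pair $c=(\nu,Y)$ with $\nu\in\mathcal N$ and $\emptyset\ne Y\subseteq Q$. Its *size* is $|Y|$. Its *points* are the pairs $(c,s)$ with $s\in Y$, and the *value* of $(c,s)$ is $f_\nu(s)$. Let $\mathcal C$ be the set of configurations.

A *move* from $c$ is a derivable graph $\{c\}\Rightarrow\mathcal C$ with the following property. For each $c'=(\nu',Y')$, the set of states $t$ for which $(c',t)$ is a successor of a point of $c$ is either empty or exactly $Y'$. In the second case $c'$ is an *outcome*.

The *edges of the move* are those leaving points of $c$. Thus every point of $c$ starts an edge, and every point of every outcome ends one. Nodes are only labels, so changing the node of an outcome gives another move. The *idle move* stays at $c$.

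The *rise* of a move is the largest increase in value along its edges, or 0 if there is none. The *drop* is the largest decrease, or 0 if there is none.

We can continue a move $\mu$ by choosing a further move at each outcome. The result is a move, and its depth is at most the largest depth used. If we continue with $\mu'$ at one outcome and idle at the others, then
$$\operatorname{rise}(\mu\mu')\le \operatorname{rise}\mu+\operatorname{rise}\mu',\qquad \operatorname{drop}\mu'\le\operatorname{rise}\mu+\operatorname{drop}(\mu\mu').\tag{1}$$
If we continue at several outcomes, the first bound holds with the largest of their rises.

Let $d\in\mathbb N\cup\{\infty\}$. Call $c$ **$(h,K,d)$-tight** if every move from $c$ of depth at most $d$ satisfies
$$\operatorname{drop}\le K(h+\operatorname{rise}).$$
Call $c$ **$(K,d)$-rigid** if it is $(0,K,d)$-tight. For $K\ge1$, (1) gives two inheritance rules for moves of depth at most $d$.

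- **(I1)** From an $(h,K,d)$-tight configuration, a move of rise at most $h$ has $(h,3K,d)$-tight outcomes.
- **(I2)** From a $(K,d)$-rigid configuration, a move of rise 0 has $(K,d)$-rigid outcomes.

**Theorem 4 (Rigidity).** *Let $h>0$, $K\ge10n$ and $K^*=K^{(6n)^n}$. If $c$ is $(h,K,d+n^2+n)$-tight, there is a move from $c$ of depth at most $d+n^2+n$ and rise at most $h$ whose outcomes are all $(K^*,d)$-rigid.*

For the proof, fix any set of configurations, called *terminal*. Call $c$ **$(h,K,d)$-stable** if it is $(h,K,d)$-tight and there are pairwise disjoint intervals of length $h$, called *cells*, such that every move from $c$ of depth at most $d$ and rise at most $h/K$ satisfies:

- the two ends of each edge have values in the same cell;
- each outcome is nonterminal and has a value in every cell.

Applying this to the idle move shows that there are at most $n$ cells.

### 3.1 Reaching stable configurations

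**Lemma 5.** *Let $h>0$ and $K\ge10n$. If $c$ is $(h,K,d+n)$-tight, there is a move from $c$ of depth at most $d+n$ and rise at most $h$ each of whose outcomes is terminal or $(h,K^{2n},d)$-stable.*

*Proof.* **Step 1: choosing a grid.** Put $\tau=h/K^{2n}$. Let $T$ consist of the multiples of $h$ that lie in $[v-(2K+2)h,\ v+2h]$ for some value $v$ of $c$. Then $|T|\le n(2K+5)$. For $j\ge0$ define
$$\lambda_j(x)=|\{t\in T:t+j\tau<x\}|.$$

The *$j$-shape* of $(\nu,Y)$ records the set $Y$, whether the configuration is terminal, and the function $\lambda_j\circ f_\nu$ on $Y$. The number of possible shapes is at most $2(|T|+2)^n\le K^{2n}$. Order shapes by comparing the functions pointwise, when the other two entries agree.

Let $U_j$ be the upward closure of the $j$-shapes of all configurations. Since $\lambda_{j+1}\le\lambda_j$, these nonempty sets increase with $j$. Hence $U_j=U_{j+1}$ for some $j$ with $(j+1)\tau\le h$. Fix this $j$. For every configuration $(\nu,Y)$ there is then a configuration $(\nu^*,Y)$, of the same terminal status, with
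$$\lambda_j(f_{\nu^*}(s))\le\lambda_{j+1}(f_\nu(s))\qquad(s\in Y).\tag{2}$$

Call $\lambda_j$ of a point's value its *level*. A move is *monotone* if no edge increases the level. A configuration $c_1$ is *settled* if it is terminal, or if every monotone move from $c_1$ of depth at most $d$ has both of these properties:

- every edge preserves the level;
- every outcome is nonterminal and contains every level present in $c_1$.

**Step 2: reaching settled configurations.** A *plan* is a derivable graph $\mathcal C\Rightarrow\mathcal C$ that gives a monotone move at every configuration, and the idle move at every settled one. Plans are closed under composition.

For $i=0,\dots,n$ we construct a plan $G_i$ of depth at most $d+i$ whose outcomes are settled or have size at most $n-i$. Let $G_0$ be the identity. Let $D$ be a plan of depth at most $d$ that, at each unsettled configuration, uses a move showing it to be unsettled.

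Given $G_i$, let $E$ be an idempotent positive power of $DG_i$. Write $E=DD'$, where $D'$ is a plan. We claim that every unsettled $c_1$ has a point that is not recurrent for $E$.

Suppose all its points are recurrent. By monotonicity, every $E$-edge from a point of $c_1$ preserves the level. So does every $D$-edge from such a point, since it extends to an $E$-edge.

Let $c_2$ be any outcome of $D$ at $c_1$. By recurrence, $c_1$ is an outcome of $D'E$ at $c_2$. Plans idle at settled configurations, so $c_2$ is unsettled and in particular nonterminal. Moreover, each point of $c_1$ ends a path that goes from $c_1$ to $c_2$ by $D$ and returns by $D'E$. This path gives an edge of $EE=E$, so its level is constant. Hence $c_2$ contains every level of $c_1$. This contradicts the choice of $D$ and proves the claim.

Define $G_{i+1}$ by applying $E^\sharp$ and then renaming each outcome $c_1=(\nu,Y)$ as $(\nu,R)$, where $R$ is the set of $s\in Y$ with $(c_1,s)$ recurrent. Since $E$ reaches all points of each of its outcomes, $E^\sharp$ reaches exactly their recurrent points. Thus $G_{i+1}$ is a plan. Settled outcomes are unchanged, and the others shrink by the claim. This completes the construction, and all outcomes of $G_n$ are settled.

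**Step 3: the bounds.** By the choice of $T$, the following holds for $i\in\{j,j+1\}$ and every value $v$ of $c$: each level set of $\lambda_i$ that meets $[v-2Kh,v+h]$ is an interval of length $h$.

The monotone move $G_n$ from $c$ therefore has rise at most $h$. By tightness its drop is at most $2Kh$. Let $c_1$ be a nonterminal outcome. It is $(h,K^{2n},d)$-tight by (I1). Take as cells the level sets of $\lambda_{j+1}$ that contain values of $c_1$. They have length $h$.

Consider a move from $c_1$ of depth at most $d$ and rise at most $\tau$. Rename each outcome $(\nu,Y)$ as $(\nu^*,Y)$. For an edge from a point of value $x$ to a state $s$ of this outcome, (2) gives
$$\lambda_j(f_{\nu^*}(s))\le\lambda_{j+1}(f_\nu(s))\le\lambda_j(x).$$
So the renamed move is monotone. Since $c_1$ is settled, both inequalities are equalities, and every renamed outcome is nonterminal and contains every level of $c_1$. Applying this to the idle move also gives $\lambda_{j+1}=\lambda_j$ on the values of $c_1$. Together these facts prove both stability conditions for the original move. ∎

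### 3.2 Finding one more distinct value

**Lemma 6.** *Let $h>0$ and $K\ge10n$, and suppose that every $(3K^2,d+n)$-rigid configuration is terminal. Let $c$ be $(h,K,d+n)$-stable, with $k$ values pairwise at least $4h$ apart. Then, for some $h'>0$, there is an $(h',K^{6n},d)$-stable configuration with $k+1$ values pairwise at least $4h'$ apart.*

*Proof.* All moves in this proof have depth at most $d+n$. Put
$$\tau=h/K,\qquad\Lambda=2(n+1)K,\qquad L=3K^2\ge2(\Lambda+n).$$

Let $c'$ be an outcome of a move from $c$ of rise at most $\tau$. Write $\mathrm{hi}_i(c')$ for its largest value in cell $i$. Write $\rho(c')$ for the largest difference between two of its values in one cell. Set
$$\Phi(c')=\sum_i\mathrm{hi}_i(c')-\tfrac12\rho(c').$$

We use a penalized minimization, as in Ekeland's variational principle. Choose a move $\mu$ from $c$ of rise at most $\tau$, and an outcome $c'$, to minimize
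$$\Phi(c')+\Lambda\operatorname{rise}\mu.$$
This expression takes finitely many values. Since $\Phi$ varies by at most $(n+1)h$, comparison with the idle move gives $\operatorname{rise}\mu\le\tau/2$. Put $\rho=\rho(c')$.

Let $\mu'$ be a move from $c'$ of rise $r\le\tau/2$, and let $c''$ be an outcome. Stability of $c$ applies to $\mu\mu'$. So the edges of $\mu'$ stay in their cells, $c''$ is nonterminal and occupies every cell, and
$$\mathrm{hi}_i(c'')\le\mathrm{hi}_i(c')+r.\tag{3}$$
Minimality gives $\Phi(c'')\ge\Phi(c')-\Lambda r$. If $x$ is a value of $c''$ in cell $i$, then $\rho(c'')\ge\mathrm{hi}_i(c'')-x$. Using (3) for the other cells, we obtain
$$\mathrm{hi}_i(c'')+x\ \ge\ 2\,\mathrm{hi}_i(c')-\rho-(L-2)r.\tag{4}$$
Combining (3) and (4) gives
$$\operatorname{drop}\mu'\le\rho+Lr.\tag{5}$$

Inequality (5) also holds when $r>\tau/2$. In that case $h<2Kr$ and $\operatorname{rise}\mu<r$. So (1) and tightness of $c$ give $\operatorname{drop}\mu'\le r+K(h+2r)\le Lr$.

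If $\rho=0$, then (5) makes $c'$ rigid and hence terminal, contrary to stability of $c$. So $\rho>0$. Put $h'=\rho/(2L)$. Since $\rho\le h$, we have $h'\le\tau/2$ and $8h'<h$.

By (5), $c'$ is $(h',K^3,d+n)$-tight. Lemma 5 gives a move from $c'$ of rise $r\le h'$ whose outcomes are terminal or $(h',K^{6n},d)$-stable. None is terminal, because $r\le\tau/2$.

Choose a cell $i$ in which $c'$ has the value $\mathrm{hi}_i(c')-\rho$. Follow an edge from that point to a value $x$ of an outcome $c''$. Then $x\le\mathrm{hi}_i(c')-\rho+r$, so (4) yields
$$\mathrm{hi}_i(c'')-x\ge\rho-Lr\ge\rho/2\ge4h'.$$

The configuration $c''$ also has a value in the cell of each of the $k$ given values of $c$. These $k$ values of $c''$ are pairwise at least $2h$ apart. At most one of them is within $4h'$ of cell $i$. Remove it if it exists, and add $x$ and $\mathrm{hi}_i(c'')$. This gives at least $k+1$ values pairwise at least $4h'$ apart. ∎

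*Proof of Theorem 4.* Declare the $(K^*,d)$-rigid configurations terminal. Put $K_1=K^{2n}$ and $K_{k+1}=K_k^{6n}$. For $k\le n$ we have $3K_k^2\le K_n^3=K^*$.

Apply Lemma 5 to $c$. If some outcome is nonterminal, it is $(h,K_1,d+n^2)$-stable and has at least one value. Applying Lemma 6 a total of $n$ times then gives a configuration with $n+1$ distinct values, which is impossible. ∎

## 4. From strategies to witnesses

Now let $\mathcal N$ be a set of nodes of a strategy. Let $\nu$ be an internal node whose children lie in $\mathcal N$. Call $f$ *superharmonic at $\nu$* if
$$f_\nu(s)\ge\sum_{(o,t)}q(o,t)f_{\nu o}(t)$$
for every state $s$ and every distribution $q$ on $\Delta(s,a_\nu)$ whose probabilities are all at least $p$.

The *step move* from $(\nu,Y)$ plays $a_\nu$. On observation $o$ it goes to node $\nu o$, with the set of possible successors of $Y$. It has depth 0.

**Lemma 7.** *Suppose $f$ is superharmonic at $\nu$ and $bp\le\frac12$. The step move from $(\nu,Y)$ satisfies $\operatorname{rise}\le2bp\cdot\operatorname{drop}$. If $(\nu,Y)$ is $(L,d)$-rigid and $bp\le1/(4L)$, the step move has rise 0 and its outcomes are $(L,d)$-rigid.*

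*Proof.* Fix $s\in Y$, and let $x^+$ and $x^-$ be its largest and smallest successor values. Give each transition probability $p$, and add the remaining mass to a transition of value $x^+$. Superharmonicity gives
$$x^+-f_\nu(s)\le bp\,(x^+-x^-)\le bp\,(\operatorname{rise}+\operatorname{drop}).$$
This proves the first assertion. In the rigid case we get $\operatorname{rise}\le\frac12\operatorname{rise}$, so the rise is 0 and (I2) applies. ∎

**Proposition 8.** *Condition (b) of Theorem 1 implies that there is a witness of depth at most $n^2+n$.*

*Proof.* Take a finite strategy whose worst-case success probability exceeds $\varepsilon$. Let $\mathcal N$ be its set of nodes. Let $f_\nu(s)$ be the largest failure probability from node $\nu$ and state $s$ over all $p$-environments. By backward induction, $f$ is superharmonic at every internal node. At a leaf, $f$ is 0 on the announced set and 1 elsewhere.

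Put $K=10n/\varepsilon$ and $h=1/K$. All values lie in $[0,1]$, so $(\text{root},I)$ is $(h,K,n^2+n)$-tight. Theorem 4 gives a move of rise at most $h$ to $(K^*,0)$-rigid configurations. Since $bp\le1/(4K^*)$, Lemma 7 lets us continue by step moves of rise 0 until every outcome is at a leaf.

Every value of every final outcome is at most $1-\varepsilon+h<1$, and so equals 0. The composite move is therefore a witness. ∎

## 5. The algorithm

A witness may use a large memory. We avoid constructing it by computing nested fixed points.

A *position* is a tuple $x=(S_1,\dots,S_r;H)$ of subsets of $Q$, called *rows*. A run starting in $S_i$ should remain in row $i$ with probability close to 1. A run starting in $H$ should end in the last row with probability bounded below. The last row resembles the obligation sets of [2]. Inclusion of positions, and intersection with a set of states, are taken row by row.

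For a set $\mathcal L$ of positions with the same $r$, let $\mathrm{Win}_d(\mathcal L)$ be the least set $W\supseteq\mathcal L$ closed under three rules.

**Subset.** If $x\subseteq x'\in W$, then $x\in W$.

**Step.** Let $a$ be an action and let $x^o\in W$ for $o\in\Omega$. Then $x\in W$, provided that:

- for all $i$, $s\in S_i$ and $(o,t)\in\Delta(s,a)$, we have $t\in S_i^o$;
- every $s\in H$ has some $(o,t)\in\Delta(s,a)$ with $t\in H^o$.

**Repeat** (only for $d\ge1$). Let $\mathcal E$ be a set of pairs $(x,B)$ with $B\subseteq Q$. Suppose every $(x,B)\in\mathcal E$ satisfies $x\cap B\in W$ and
$$(S_1,\dots,S_r,H,B;\,Q)\in\mathrm{Win}_{d-1}\big(\{(S_1',\dots,S_r',H',B';\,B'):(x',B')\in\mathcal E\}\big).\tag{6}$$
Then $x\in W$ for every $(x,B)\in\mathcal E$.

Each $\mathrm{Win}_d$ is a closure operator, and $\mathrm{Win}_d(\mathcal L)$ increases with $d$.

Given $E:M\Rightarrow M'$ and $m\in M$, say that $x$ *leads by $E$ from $m$* to a family of positions $(x^{m'})_{m'\in M'}$ if:

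- every successor $(m',t)$ of $\{m\}\times S_i$ has $t\in S_i^{m'}$;
- every vertex of $\{m\}\times H$ has a successor $(m',t)$ with $t\in H^{m'}$.

**Lemma 9.** *In this situation, if $E$ is derivable with depth at most $d$, then $x\in\mathrm{Win}_d(\{x^{m'}:m'\in M'\})$.*

*Proof.* We use induction on the derivation. Let $V=\{(m',t):t\in H^{m'}\}$. Basic graphs are covered by Subset and Step.

For $E=E_1E_2$, define a position at each intermediate memory value. Its row $i$ consists of the states reached there from $\{m\}\times S_i$ by $E_1$. Its last row consists of the states there that have an $E_2$-edge into $V$. Apply the induction hypothesis to both factors.

Now let $E=G^\sharp$. For each memory value $k$, let $B_k$ be the set of $t$ with $(k,t)$ recurrent. Define a position $z^k$ as follows. Row $i$ consists of the states reached at $k$ from $\{m\}\times S_i$ by $G$. The last row consists of those $t\in B_k$ for which $(k,t)$ has a $G$-edge into $V$. Three facts hold.

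1. The position $x$ leads by $G$ from $m$ to $(z^k)_k$. For the last row, use that a recurrent vertex of $V$ has a self-loop.
2. Each $z^k\cap B_k$ leads by $G$ from $k$ to $(x^{m'})_{m'}$. This uses $G^\sharp G=G^\sharp$.
3. Each row of the family $(z^k)_k$, viewed as a set of vertices, is closed under $G$. So is the set of recurrent vertices, and every vertex has a recurrent successor.

By fact 3 and induction, $\mathcal E=\{(z^k,B_k)\}_k$ satisfies (6). By fact 2 and induction, each $z^k\cap B_k$ is winning. Repeat makes each $z^k$ winning. Fact 1 and induction finish the proof. ∎

**Lemma 10.** *If $x\in\mathrm{Win}_d(\mathcal L)$, there are strategies $\sigma_N$ of height $O(N^d)$, with leaves labelled in $\mathcal L$, with the following property. For every $p$ there is $\gamma>0$ such that, for all large $N$ and every $p$-environment:*

- *from a state of $S_i$, the final state lies in row $i$ of the leaf label with probability at least $1-e^{-\gamma N}$;*
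- *from a state of $H$, it lies in the last row of the leaf label with probability at least $\gamma$.*

*Proof.* We use induction on $d$ and then on the rules. The construction follows the polynomial sequences of [3]. Membership in $\mathcal L$ and Subset are immediate. For Step, play $a$ and then use the strategy for $x^o$. The second bound loses at most a factor $p$.

For Repeat, play $N$ rounds. In each round use the $N$th strategy supplied by (6) for the current pair $(x,B)$. Its leaf label determines the next pair. Let $\gamma$ work for all these finitely many sequences of strategies.

A run starting in a given row of $x$, including $H$, is outside that row after some round with probability at most $Ne^{-\gamma N}$. The probability that no round ends in the current set $B$ is at most $(1-\gamma)^N$. The probability that one round ends in the current $B$ and the next does not is at most $Ne^{-\gamma N}$.

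So, except with exponentially small probability, the run ends in the appropriate row of $x'\cap B'$, where $(x',B')$ is the last pair. Now use the $N$th strategy for $x'\cap B'\in W$. Both bounds follow with a smaller $\gamma$, and the height is $O(N^d)$. ∎

### Proof of Theorem 1

**Equivalence.** Clearly (a) implies (b). By Proposition 8, (b) gives a witness of depth at most $n^2+n$. By Lemma 9, a witness of depth at most $d$ gives
$$(I;\emptyset)\in\mathrm{Win}_d(\{(F;\emptyset):F\in\mathcal F\}).\tag{7}$$
By Lemma 10, (7) implies (a) for any $d$, and implies (d) for $d=n^2+n$. Finally, (d) implies (a). So all four conditions are equivalent to (7) with $d=n^2+n$.

**Upper bound.** Each recursive call adds two rows. Every call therefore involves at most $P=2^{n(2d+2)}$ positions, and at most $P$ pairs $(x,B)$ when Repeat is available.

Compute $W$ by at most $P+1$ rounds of saturation. To apply Repeat, start with all pairs satisfying $x\cap B\in W$, and repeatedly delete those violating (6). This finds the largest valid $\mathcal E$ with at most $P+1$ recursive calls. To test Step, enumerate an action and one transition for each state of $H$, and test the smallest resulting positions $x^o$.

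The total time is $2^{O(n^5)}b^n$ times a polynomial in the input size.

**Lower bound.** We use the standard hidden-cell construction, going back to Reif [11]. Take an alternating polynomial-space machine and an input on which every branch halts, say within $T$ steps.

The first transition secretly selects a tape cell. The POMDP then stores the control state, the head position, the selected cell and its content. At each step the controller declares the scanned symbol and resolves any existential choice. Universal choices are random and observed. A false declaration about the selected cell leads to a losing sink, as does rejection. Acceptance leads to an absorbing target.

If the machine accepts, truthful play wins surely. Otherwise, fix a strategy and follow universal choices that keep the configuration rejecting. Within $T$ steps the strategy stops, reaches rejection, or makes a first false declaration. For a suitable selected cell this history loses, and it has probability at least $p^{T+1}$. Thus $\mathrm{val}_p\le1-p^{T+1}$. ∎

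### Proof of Theorem 2

The Markov monoid [7] is generated from the identity and the transition relations of the letters by composition and $\sharp$. A value 1 witness is an element that takes $q_0$ only to states of $F$. It is a witness in our sense, with one memory value.

Conversely, let $|\Omega|=1$. We show by induction that every derivable graph has the form
$$(m,s)\to(g(m),t)\quad\text{for }(s,t)\in u_m,$$
where $g$ is a function and each $u_m$ belongs to the Markov monoid. This is clear for basic graphs and compositions. If such a graph is idempotent, then $g\circ g=g$, the element $u_{g(m)}$ is idempotent, and $u_mu_{g(m)}=u_m$. Applying $\sharp$ replaces $u_m$ by $u_mu_{g(m)}^\sharp$. So every witness yields a value 1 witness in the monoid.

The existence of a value 1 witness in the Markov monoid is decidable in polynomial space [6, Section 4]. For hardness, apply the preceding reduction to a deterministic machine, for which no observations are needed. ∎

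## 6. Parity objectives

Let $\pi:Q\to\{0,\dots,D\}$ assign priorities, where we may assume $D\le2n$. Let $q_0$ be the initial state.

The controller will cut the run into nonempty blocks. It will ensure that *whenever the largest priority of a block is odd, the previous block contains a strictly larger priority*, with the first block exempt. Any run with such a decomposition satisfies the parity condition.

Put $X=Q\times\{0,\dots,D+1\}$. Form a POMDP $\mathcal P'$ with states $(s,x,y)$, where $(s,x)\in X$ and $y\in\{-1,\dots,D\}$. A transition to $t$ keeps $x$ and replaces $y$ by $\max(y,\pi(t))$. Thus $x$ stores the maximum of the previous block and $y$ that of the current block. For $Y\subseteq X$ put
$$\langle Y\rangle=\{(s,x,y):\ y\ge0,\ (s,y)\in Y,\ \text{and }y\text{ is even or }y<x\}.$$
For a family $\mathcal W$ of subsets of $X$, let $\Gamma(\mathcal W)$ consist of $\emptyset$ and all $Y$ for which the task
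$$\big(Y\times\{-1\},\ \{\langle Y'\rangle:Y'\in\mathcal W\}\big)$$
has robust value 1 in $\mathcal P'$. The operator $\Gamma$ is monotone on families containing $\emptyset$.

**Proposition 11.** *The parity objective has robust value 1 if and only if $\{(q_0,D+1)\}$ belongs to the greatest fixed point of $\Gamma$.*

This proves Theorem 3. The fixed point is computed by exponentially many runs of the algorithm of Section 5, each taking exponential time. The lower bound is the same reduction, with priority 2 on the target and 1 elsewhere.

*Proof.* Suppose the set belongs to the fixed point. Given $p$ and $\varepsilon$, play successive blocks, using a strategy with failure probability at most $\varepsilon2^{-i}$ for block $i\ge1$. With probability at least $1-\varepsilon$ all blocks succeed, and then the run wins.

Conversely, assume robust value 1 and fix $k\ge1$. It suffices to show that $\{(q_0,D+1)\}\in\Gamma^k(2^X)$. We first find random cutting times that work in every environment. We then use rigidity to remove the randomness.

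**Step 1: monitors and constants.** Extend the POMDP with deterministic monitors $(x_l,y_l,z_l)$ for $l=0,\dots,k$, each initially $(D+1,-1,0)$.

An ordinary transition to $t$ replaces each $y_l$ by $\max(y_l,\pi(t))$. It then sets the flag $z_l$ to 1 if $y_l$ is odd and $y_l\ge x_l$. For $l\ge1$, a new action $\mathrm{open}_l$ resets monitor $l$ to $(y_{l-1},-1,0)$. It changes nothing else and emits a fixed observation. *Time* counts ordinary transitions only.

Let $\hat n$ be the number of extended states. Define
$$K_0=10\hat n,\qquad L_l=(3K_l)^{(6\hat n)^{\hat n}},\qquad K_{l+1}=2L_l,\qquad\delta_{l+1}=6K_l\delta_l,$$
with $\delta_0>0$ chosen so that $\delta_k\le1$. Put $\varepsilon=\delta_0/(3k)$, and choose $p$ with $bp\le1/(4K_k)$. Fix an infinite strategy $\sigma$ of the original POMDP that loses with probability at most $\varepsilon$ in every $p$-environment.

**Step 2: a weighted tree of time intervals.** Let $m(t,t')$ be the largest priority at times $t+1,\dots,t'$. For $t<t'<t''$, let $B(t,t',t'')$ be the event that some $r\in(t',t'']$ has $m(t',r)$ odd and at least $m(t,t')$.

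Fix $t<t_1<t_2<\cdots$ and put $B_i=B(t,t_i,t_{i+1})$. A winning run lies in only finitely many $B_i$. Indeed, $m(t,t_i)$ eventually equals the largest priority after time $t$, and if that priority is odd it occurs only finitely often. So $\limsup_i\Pr(B_i)\le\varepsilon$ in every $p$-environment.

The laws of the run under $\sigma$ form a convex, weakly compact set. They are exactly the laws under which each possible one-step extension of a history has at least $p$ times the probability of that history. Each $\Pr(B_i)$ is continuous and affine on this set. Hence finitely many of the open sets $\{\Pr(B_i)<2\varepsilon\}$ cover it, say those with $i\le J$.

As in Mazur's lemma, separate the set of vectors $(\Pr(B_i))_{i\le J}$ from the orthant $[2\varepsilon,\infty)^J$. After a small perturbation, this gives positive weights $\alpha_1,\dots,\alpha_J$ with sum 1 such that
$$\sum_{i\le J}\alpha_i\Pr(B_i)\le3\varepsilon\quad\text{in every }p\text{-environment}.\tag{8}$$

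Define intervals recursively. The interval of rank 0 starting at $t$ is $[t,t+1]$. For rank $r+1$, put $t_1=t+1$ and let $[t_i,t_{i+1}]$ be the interval of rank $r$ starting at $t_i$. Choose $J$ and the $\alpha_i$ as in (8). The new interval is $[t,t_{J+1}]$. Its children are the $[t_i,t_{i+1}]$ for $i\le J$, with relative weights $\alpha_i$.

Take as root the interval of rank $k$ starting at 0. The *generation* of an interval is its distance from the root. Its weight $w_v$ is the product of the relative weights along its branch. The weights in each generation sum to 1.

**Step 3: a potential.** Truncate $\sigma$ at the end of the root interval, and insert $\mathrm{open}_l$ at the start of each interval of generation $l\ge1$. In this finite strategy, pay a reward $w_v$ when $z_l$ changes from 0 to 1 during an interval $v$ of generation $l$.

Let $\psi_\nu(s)\ge0$ be the largest expected future reward, over all $p$-environments, from node $\nu$ and extended state $s$. From the initial state, $z_0$ never changes, and each child interval pays its reward exactly on its event $B_i$. So (8) bounds the initial value of $\psi$ by $3k\varepsilon=\delta_0$.

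For an interval $v$ of generation $l$, let $\mathcal N_v$ consist of the strategy nodes from just after the opening of $v$ to just after its last ordinary transition. For the root interval these are all nodes. Put
$$g^v=\psi+\sum_{u\text{ a proper ancestor of }v}w_u\,z_{\mathrm{generation}(u)}.$$
When working in $v$, we use the node set $\mathcal N_v$ and forbid the actions $\mathrm{open}_1,\dots,\mathrm{open}_l$.

Call a configuration *good for $v$* if:

- it lies at a first node of $\mathcal N_v$;
- all its states have $y_l=-1$ and $z_l=0$;
- it is $(\delta_lw_v,K_l,\infty)$-tight for $g^v$.

The initial configuration is good for the root, since no drop from it exceeds $\delta_0$.

**Step 4: descending one generation.** Let $c$ be good for an interval $v$ of generation $l<k$. Put $h=\delta_lw_v$ and $K=K_l$. Let $W(\nu)$ be the total weight of the children of $v$ already opened at node $\nu$. Define
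$$\phi=g^v+w_vz_l+\delta_{l+1}W.$$
We have $\phi=g^v$ on $c$ and $\phi\ge g^v$ everywhere. So $c$ is also $(h,K,\infty)$-tight for $\phi$.

Call a node a *boundary node* if its action is $\mathrm{open}_{l+1}$ or if it is a last node of $\mathcal N_v$. At every other node $\phi$ is superharmonic. Indeed, $W$ does not change there, and every increase in the flag terms of $\phi$ is counted as a reward in $\psi$.

Construct a move $\mu$ from $c$ in three parts, measuring rises with $\phi$.

1. Take the step move, which plays an ordinary action. By Lemma 7 and tightness, its rise $r$ satisfies $r\le2bpK(h+r)$, so $r\le h$. Its outcomes are $(h,3K,\infty)$-tight by (I1).
2. Apply Theorem 4 at each outcome. With further rise at most $h$, we reach $(L_l,\infty)$-rigid configurations.
3. Take step moves until a boundary node is reached. By Lemma 7, these have rise 0 and preserve rigidity.

The rise of $\mu$ is at most $2h$ for $\phi$, and hence also for $g^v$. Its drop for $g^v$ is therefore at most $3Kh$. It follows that at every point of every outcome,
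$$w_vz_l+\delta_{l+1}W\le2h+3Kh<6Kh=\delta_{l+1}w_v.$$
Since $\delta_{l+1}\le1$, this forces $z_l=0$ and $W<w_v$. Thus each outcome $c'$ lies just before the opening of some child $v'$. All its states also have $y_l\ge0$, by part 1.

Apply $\mathrm{open}_{l+1}$ at $c'$ to obtain a configuration $c''$. We check that $c''$ is good for $v'$. The first two conditions are immediate. The opening leaves $g^{v'}=g^v+w_vz_l$ unchanged along each edge. Throughout $\mathcal N_{v'}$, the function $W$ exceeds its value at $c'$ by exactly $w_{v'}$. So rigidity of $c'$ for $\phi$ shows that every move from $c''$, measured with $g^{v'}$, satisfies
$$\operatorname{drop}-\delta_{l+1}w_{v'}\le L_l\,(\operatorname{rise}+\delta_{l+1}w_{v'}).$$
Since $K_{l+1}=2L_l$, this is the required tightness.

**Step 5: conclusion.** The *shadow* of a good configuration of generation $l$ is the set of pairs $(s,x_l)$ occurring in its states. We show by downward induction on $l$ that it belongs to $\Gamma^{k-l}(2^X)$. This is trivial for $l=k$.

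For $l<k$, use the move $\mu$ of Step 4. In an outcome $c'$, all states have $y_l\ge0$ and $z_l=0$. Their triples $(s,x_l,y_l)$ therefore lie in $\langle Y'\rangle$, where $Y'$ is the shadow of the corresponding $c''$. By induction, $Y'\in\Gamma^{k-l-1}(2^X)$.

The move $\mu$ is a witness for reaching the state sets of its outcomes. By Theorem 1, that task has robust value 1. The permitted opening actions do not affect $(s,x_l,y_l)$, so erasing them gives strategies in $\mathcal P'$. Hence the shadow of $c$ belongs to $\Gamma^{k-l}(2^X)$.

For $l=0$ this gives $\{(q_0,D+1)\}\in\Gamma^k(2^X)$, as required. ∎

## References

1. A. Asadi, K. Chatterjee, D. Lurie, R. Saona. *Revealing POMDPs: qualitative and quantitative analysis for parity objectives.* arXiv:2511.13134.
2. K. Chatterjee, L. Doyen. *Partial-observation stochastic games: how to win when belief fails.* ACM Transactions on Computational Logic, 2014.
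3. N. Fijalkow. *Profinite techniques for probabilistic automata and the Markov monoid algorithm.* arXiv:1501.02997.
4. N. Fijalkow, A. Ghosh, R. Kniazev, G. A. Pérez, P. Vandenhove. *Approximating the reachability value of posterior-deterministic POMDPs.* arXiv:2602.07473.
5. N. Fijalkow, H. Gimbert, F. Horn, Y. Oualhadj. *Two recursively inseparable problems for probabilistic automata.* MFCS 2014; arXiv:1709.03122.
6. N. Fijalkow, H. Gimbert, E. Kelmendi, Y. Oualhadj. *Deciding the value 1 problem for probabilistic leaktight automata.* Logical Methods in Computer Science 11(2:12), 2015.
7. N. Fijalkow, H. Gimbert, Y. Oualhadj. *Deciding the value 1 problem of probabilistic leaktight automata.* LICS 2012; arXiv:1104.3055.
8. H. Gimbert, Y. Oualhadj. *Probabilistic automata on finite words: decidable and undecidable problems.* ICALP 2010.
9. H. Gimbert, Y. Oualhadj. *Deciding the value 1 problem for ♯-acyclic partially observable Markov decision processes.* SOFSEM 2014.
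10. D. Latha, D. Reji, S. Akshay, Đ. Žikelić, S. Krishna. *Solving robust POMDPs with omega-regular objectives via partially observable stochastic games.* arXiv:2608.24986.
11. J. H. Reif. *The complexity of two-player games of incomplete information.* Journal of Computer and System Sciences 29, 1984.
12. M. Santha, U. V. Vazirani. *Generating quasi-random sequences from semi-random sources.* Journal of Computer and System Sciences 33, 1986.
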